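\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KH}{\mathcal{K(H)}}
\newcommand{\essran}{\operatorname{essran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title{Rounding random weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a unilateral shift with bounded, nonnegative, i.i.d.\ weights. Cheng, Fang and Zhu proved that, almost surely, $C^*(T)$ contains either all compact operators or no nonzero one, the second alternative occurring exactly when $0$ is in the essential range of the weights. We give a short proof from first principles, in which the weights are rounded down to multiples of $1/m$ (Section \ref{S:compact}). The same step recovers their classification of samples up to approximate unitary equivalence, and it computes the distance between the unitary orbits of two random shifts whose weights come arbitrarily close to zero (Section \ref{S:classify}).
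\end{abstract}

\maketitle

\section{Introduction}

Weighted shifts are among the basic examples of non-selfadjoint operator theory. In \cite{CFZ}, Cheng, Fang and Zhu began a systematic study of their random counterpart
\[
Te_n=X_ne_{n+1},\qquad n=1,2,3,\dots,
\]
where $\{e_n\}_{n=1}^\infty$ is an orthonormal basis of a complex Hilbert space $\cH$ and the $X_n$ are bounded, nonnegative, i.i.d.\ random variables. Following them, we write $T\sim\{X_n\}_{n=1}^\infty$. Their paper treats many aspects of this model. We are concerned with its leading theorem, which locates the ideal $\KH$ of compact operators relative to the $C^*$-algebra generated by $T$.

\begin{thm}[{\cite[Theorem 1.1]{CFZ}}]\label{T:main}
For $T\sim\{X_n\}_{n=1}^\infty$, the two events
\[
\KH\subset C^*(T)\qquad\text{and}\qquad C^*(T)\cap\KH\neq\{0\}
\]
both have probability $1$ if $0\notin\essran X_1$, and both have probability $0$ if $0\in\essran X_1$.
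\end{thm}

The difficulty lies in the case $0\in\essran X_1$. In \cite{CFZ} it is handled in three stages. Every finite pattern of admissible weights is shown to recur approximately (Lemma 4.2 there). A criterion for the approximate unitary equivalence of two weighted shifts is then proved by a back-and-forth construction, with two interlaced sequences of cutting points and several perturbations whose errors must be summed (Lemma 4.7). Finally, the criterion is applied to $T$ and a universal shift built from a dense set of weights (Theorem 4.5 (iii)).

Section \ref{S:compact} replaces these stages by one observation. Round each weight down to a multiple of $1/m$. This moves $T$ by at most $1/m$. The new weights are i.i.d., take finitely many values, and vanish with positive probability, so the new shift splits into finite blocks, each repeated \emph{exactly} and infinitely often. For such an operator and all its $*$-polynomials, the norm equals the essential norm, and this equality survives as $m\to\infty$. No blocks have to be matched approximately. The only tools are the Borel--Cantelli lemma and the continuous functional calculus.

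Section \ref{S:classify} is not needed for Theorem \ref{T:main}. It shows that rounding also gives the classification theorem from which Theorem \ref{T:main} was originally derived (Theorem \ref{T:classify}), together with a quantitative refinement (Proposition \ref{P:distance}).

\medskip

\textbf{Literature review.} The block decomposition for discrete weights (Lemma \ref{L:discrete}) appears in \cite{CFZ} as Case 3 in the proof of Theorem 4.5 (i), where it serves a different purpose. We reprove it in full. That paper also uses infinite multiplicity to exclude compact operators, and the argument for $0\notin\essran X_1$ is standard. Our contribution is the reduction of an arbitrary law to the discrete case.

Setting small weights equal to zero is a familiar device, associated with Kakutani's shift. Zhu--Li--Ji \cite{ZLJ} and Garcia--Poore \cite{GP} used it to approximate shifts by complex symmetric operators. Here the large weights are rounded as well, which is what makes the blocks repeat.

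The closest deterministic result is O'Donovan's criterion \cite[Theorem 3.2.1]{OD} for the absence of compact operators in the $C^*$-algebra of an injective shift, which comes from his work on covariance algebras. Tian and Jiang \cite{TJ} studied the same question for matrix weights. The principle that recurring coefficients identify spectral data with their essential counterparts is well known from the theory of pseudo-ergodic operators and limit operators \cite{Davies,CL}. Distances between unitary orbits of invertible bilateral shifts were estimated by Marcoux \cite{Marcoux}. None of the results in this paragraph is used below.

\section{Notations and assumptions}\label{S:notation}

Hilbert spaces are complex and separable, probability spaces are complete, and $C^*(A)$ is the norm closure of the operators $p(A,A^*)$, where $p$ runs over the polynomials in two free variables. We write $A\cong B$ for unitary equivalence and $A^{(\infty)}$ for $A\oplus A\oplus\cdots$. The \emph{essential norm} $\|A\|_e$ is the distance from $A$ to the compact operators. It is unitarily invariant and norm continuous, and $\|A\|_e\le\|A\|$.

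Throughout, $\Gamma=\essran X_1$ is the support of the law of $X_1$. It is a compact subset of $[0,\infty)$, and almost surely it contains every $X_n$. An \emph{atom} of $X_1$ is a number $a$ with $\bP(X_1=a)>0$. We call $X_1$ \emph{discrete} if it is almost surely equal to one of its atoms, and \emph{degenerate} if $\Gamma$ is a single point.

For a word $u=(u_1,\dots,u_k)$ of positive numbers, with $k\geq0$, let $J_u$ act on the standard basis of $\bC^{k+1}$ by
\[
J_uf_i=u_if_{i+1}\quad(1\le i\le k),\qquad J_uf_{k+1}=0.
\]
The empty word gives the zero operator on $\bC$. If $F\subset[0,\infty)$ is bounded, at most countable, and contains $0$, we put
\[
W_F=\Big(\bigoplus_u J_u\Big)^{(\infty)},
\]
where $u$ runs over all finite words with letters in $F\setminus\{0\}$, the empty word included.

\section{Compact operators in $C^*(T)$}\label{S:compact}

This section contains the entire proof of Theorem \ref{T:main}. We begin with discrete weights.

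\begin{lem}\label{L:discrete}
Let $B\sim\{Y_n\}_{n=1}^\infty$, where $Y_1$ is discrete and its set $F$ of atoms contains $0$. Then $B\cong W_F$ almost surely.
\end{lem}

\begin{proof}
Fix a word $u$ of length $k$ in $F\setminus\{0\}$, and cut $\bN$ into consecutive intervals of length $k+2$. On these intervals the weights spell $(0,u,0)$ independently and with the same positive probability. By Borel--Cantelli, this happens infinitely often, almost surely. There are only countably many words. Hence, almost surely, all the weights lie in $F$ and every pattern $(0,u,0)$ occurs infinitely often.

Take such a sample. Let $n_1<n_2<\cdots$ be the positions of the zero weights, and let $n_0=0$. The subspaces $\operatorname{span}\{e_n: n_j<n\le n_{j+1}\}$, $j\geq0$, form an orthogonal decomposition of $\cH$. On each of them $B$ acts as $J_u$, with $u=(Y_{n_j+1},\dots,Y_{n_{j+1}-1})$. Every word $u$ arises for infinitely many $j$, so $B\cong W_F$.
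\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
{\it Case 1.} $0\in\Gamma$. For $m\geq1$, let $T_m$ be the shift with weights $\lfloor mX_n\rfloor/m$. These are i.i.d.\ and have a finite set $F_m$ of atoms, which carries their law. Moreover $0\in F_m$, because $\bP(X_1<1/m)>0$. By Lemma \ref{L:discrete}, almost surely,
\begin{equation}\label{E:round}
\|T-T_m\|\le\frac1m\quad\text{and}\quad T_m\cong W_{F_m}\qquad\text{for all } m\geq1.
\end{equation}
Fix a sample satisfying \eqref{E:round}.

Any operator of the form $A^{(\infty)}$ has essential norm equal to its norm $\|A\|$. Indeed, the copies $x_j$ of a unit vector $x$ in the successive summands tend weakly to $0$, so for compact $K$ we have
\[
\|A^{(\infty)}+K\|\geq\lim_{j\to\infty}\|(A^{(\infty)}+K)x_j\|=\|Ax\|.
\]
By \eqref{E:round}, each $p(T_m,T_m^*)$ is unitarily equivalent to an operator of this form. Thus $\|p(T_m,T_m^*)\|_e=\|p(T_m,T_m^*)\|$. Letting $m\to\infty$, and then using the density of the operators $p(T,T^*)$, we obtain
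\begin{equation}\label{E:ess}
\|Z\|_e=\|Z\|\qquad\text{for all } Z\in C^*(T).
\end{equation}
So $C^*(T)\cap\KH=\{0\}$ almost surely, and both events have probability $0$.

{\it Case 2.} $0\notin\Gamma$. Almost surely $\inf_nX_n\geq\min\Gamma>0$, so the diagonal operator $T^*T$ is invertible. Then $C^*(T)$ contains the unweighted shift $S=T(T^*T)^{-1/2}$, and with it the operators
\[
S^{i-1}(I-SS^*)(S^*)^{j-1}=\langle\,\cdot\,,e_j\rangle e_i,\qquad i,j\geq1.
\]
Their closed linear span is $\KH$. So both events have probability $1$.
\end{proof}

\section{Classification of samples}\label{S:classify}

The operators $W_{F_m}$ in \eqref{E:round} do not depend on the sample. In this section we draw the consequences. Put
\[
d(A,B)=\inf\{\|A-U^*BU\|:\ U \text{ unitary}\}.
\]
This is a pseudometric, and \emph{approximate unitary equivalence} $A\cong_aB$ means $d(A,B)=0$. \emph{Algebraical equivalence} $A\approx B$ means that some $*$-isomorphism of $C^*(A)$ onto $C^*(B)$ sends $A$ to $B$. If $A\cong_aB$, then by continuity $p(A,A^*)$ and $p(B,B^*)$ have the same norm and the same essential norm for every $p$. In particular $A\approx B$.

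\subsection{Unitary and approximate unitary equivalence}

\begin{thm}[{\cite[Theorem 4.5]{CFZ}}]\label{T:classify}
Let $T\sim\{X_n\}_{n=1}^\infty$.
\begin{enumerate}
\item[(i)] Two independent samples of $T$ are unitarily equivalent with probability $1$ if $X_1$ is degenerate, or discrete with an atom at $0$. In all other cases the probability is $0$.
\item[(ii)] If $0\notin\Gamma$ and $X_1$ is non-degenerate, then $\bP(T\cong_aA)=0$ for each fixed operator $A$.
\item[(iii)] If $0\in\Gamma$, then almost all samples are approximately unitarily equivalent to one deterministic unilateral weighted shift $W$.
\item[(iv)] Let $0\in\Gamma$ and let $A$ be a fixed operator. Then $T\cong_aA$ almost surely if and only if $T\approx A$ almost surely and $0$ is the only compact operator in $C^*(A)$.
\end{enumerate}
\end{thm}

Part (iii) is the one that required the back-and-forth construction, and it is now immediate. For part (iv) alone we need, as does \cite{CFZ}, the following form of Voiculescu's theorem (\cite{Voiculescu}; see \cite[Theorem II.5.8]{Davidson}):
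\emph{if $A\approx B$ and neither $C^*(A)$ nor $C^*(B)$ contains a nonzero compact operator, then $A\cong_aB$.}

\begin{proof}[Proof of Theorem \ref{T:classify}]
(iii) Choose a sample $\om_0$ satisfying \eqref{E:round} and put $W=T(\om_0)$. For any sample $\om$ satisfying \eqref{E:round},
\[
d(T(\om),W)\le d(T(\om),W_{F_m})+d(W_{F_m},W)\le\frac2m\qquad\text{for all } m.
\]

(iv) By (iii), we may replace $T$ by $W$, which satisfies \eqref{E:ess}. If $W\cong_aA$, then $W\approx A$ and \eqref{E:ess} passes to $C^*(A)$, which therefore contains no nonzero compact operator. The converse is Voiculescu's theorem.

For the remaining parts, note that if $X_1$ is non-degenerate, then $c=\max_a\bP(X_1=a)<1$. Hence, for any fixed sequence $\{a_n\}$,
\begin{equation}\label{E:null}
\bP(X_n=a_n\text{ for all } n)\le\inf_N c^N=0.
\end{equation}

(ii) Almost surely $T^*T$ is invertible and $P=I-T(T^*T)^{-1}T^*$ is the projection onto $\bC e_1$. The numbers $\|T^nP\|=X_1\cdots X_n$ are invariants of algebraical equivalence, and they determine the weights. So, outside a null set, all samples with $T\cong_aA$ have the same weight sequence. Apply \eqref{E:null}.

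(i) The degenerate case is trivial, and the discrete case with an atom at $0$ is Lemma \ref{L:discrete}. Two cases remain. Let $T'\sim\{X_n'\}_{n=1}^\infty$ be an independent copy of $T$.

{\it Case 1.} $X_1$ is non-degenerate and $\bP(X_1=0)=0$. Almost surely $\ker T^*=\bC e_1$, and likewise for $T'$. So $T\cong T'$ forces $\|T^ne_1\|=\|(T')^ne_1\|$ for all $n$, and hence $X_n=X_n'$ for all $n$. This has probability $0$ by \eqref{E:null} and Fubini's theorem.

{\it Case 2.} $X_1$ is not discrete. Almost surely some $X_n$ takes a value which is not an atom. By independence, this value almost surely differs from every $X_j'$. It is then an eigenvalue of $|T|$ but not of $|T'|$, so $T\not\cong T'$.
\end{proof}

\subsection{The distance between unitary orbits}

Rounding also compares shifts with different laws. The next result shows in particular that the class of $W$ in Theorem \ref{T:classify} (iii) depends only on $\Gamma$. Let $d_H$ denote the Hausdorff distance.

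\begin{prop}\label{P:distance}
Let $T\sim\{X_n\}_{n=1}^\infty$ and $T'\sim\{X_n'\}_{n=1}^\infty$, and suppose that $\Gamma=\essran X_1$ and $\Gamma'=\essran X_1'$ both contain $0$. Then almost surely
\[
d(T,T')=d_H(\Gamma,\Gamma').
\]
\end{prop}

\begin{proof}
Write $\delta=d_H(\Gamma,\Gamma')$. Given $\eps>0$, choose finite $\eps$-dense sets $F\subset\Gamma$ and $F'\subset\Gamma'$, both containing $0$. Round each $X_n$ to the nearest point of $F$, taking the smaller one in a tie. Each $a\in F$ is obtained with positive probability, since $a\in\Gamma$ and a neighborhood of $a$ is rounded to $a$. By Lemma \ref{L:discrete}, $d(T,W_F)\le\eps$ almost surely. Likewise $d(T',W_{F'})\le\eps$ almost surely.

The set $G=\{(a,b)\in F\times F':|a-b|\le\delta+\eps\}$ projects onto both $F$ and $F'$. Take an i.i.d.\ sequence of pairs uniformly distributed on $G$. Its two coordinate sequences define shifts that differ by at most $\delta+\eps$ in norm. By Lemma \ref{L:discrete}, these shifts are almost surely unitarily equivalent to $W_F$ and $W_{F'}$. Hence $d(W_F,W_{F'})\le\delta+\eps$, and $d(T,T')\le\delta+3\eps$ almost surely. Letting $\eps\to0$ along a sequence gives $d(T,T')\le\delta$ almost surely.

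For the reverse inequality, put
$\widehat A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$.
Then $\widehat T$ is unitarily equivalent to the direct sum of a one-dimensional zero block and the matrices
$\left(\begin{smallmatrix}0&X_n\\X_n&0\end{smallmatrix}\right)$.
By Borel--Cantelli, the weights are almost surely dense in $\Gamma$, so $\sigma(\widehat T)=\Gamma\cup(-\Gamma)$. Similarly $\sigma(\widehat{T'})=\Gamma'\cup(-\Gamma')$. The Hausdorff distance between the spectra of two selfadjoint operators is at most the norm of their difference. Therefore, for every unitary $U$,
\[
\delta=d_H\big(\sigma(\widehat T),\sigma(\widehat{U^*T'U})\big)\le\|\widehat T-\widehat{U^*T'U}\|=\|T-U^*T'U\|.\qedhere
\]
\end{proof}

\end{document}
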